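\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Moments of the Hurwitz zeta function]{Moments of the Hurwitz zeta function, uniformly in the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

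\begin{abstract}
We estimate $M_k(T;\alpha)=\int_T^{2T}|\zeta(\frac12+it,\alpha)|^{2k}\,dt$ for real $k$, unconditionally and uniformly in $\alpha$. For $\alpha=a/q\geq 1/\log T$ and $0<k\leq2$, we show that $M_k(T;\alpha)$ is asymptotic to a normalized sum of moments of Dirichlet $L$-functions, and has the order predicted by Sahay in both $T$ and $q$, provided that $q\leq(\log T)^{\min(k,k^2)-\epsilon}$. This exponent is optimal for $k\neq1$. The lower bound holds for every $k>0$. For real shifts, with no Diophantine hypothesis, we find the power of $\log T$ when $0<k<1$, the order of magnitude when $1\leq k\leq2$, and an asymptotic formula when $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

The moments of the Riemann zeta function,
\[ M_k(T)=\int_T^{2T}\left|\zeta\left(\tfrac12+it\right)\right|^{2k}dt, \]
are expected to satisfy $M_k(T)\sim c_kT(\log T)^{k^2}$ for every real $k>0$, with the constants $c_k$ of Keating and Snaith \cite{KS}. This is a theorem only for $k=1,2$ (see \cite[Chapter VII]{Tit}). More is known about the order of magnitude. The lower bound holds for all $k>0$, by work of Radziwi\l\l\ and Soundararajan \cite{RS} and of Heap and Soundararajan \cite{HS}. The upper bound was proved for $k\leq2$ by Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}, and for all $k$ on the Riemann Hypothesis by Harper \cite{Har}, following Soundararajan \cite{Sou}.

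This paper concerns the Hurwitz zeta function $\zeta(s,\alpha)$, the continuation of $\sum_{n\geq0}(n+\alpha)^{-s}$ for $0<\alpha\leq1$, and its moments
\[ M_k(T;\alpha)=\int_T^{2T}\left|\zeta\left(\tfrac12+it,\alpha\right)\right|^{2k}dt. \]
Fractions $a/q$ will always be reduced, and $\chi,\nu$ will denote characters modulo $q$. We have
\begin{equation}\label{eq:decomp}
\zeta(s,a/q)=\frac{q^s}{\varphi(q)}\sum_\chi\ov\chi(a)L(s,\chi).
\end{equation}
Write $M_k(T;\chi)$ for the corresponding moment of $L(s,\chi)$. The moments of the separate terms of \eqref{eq:decomp} add up to
\[ S_k(T;q)=\frac{q^k}{\varphi(q)^{2k}}\sum_\chi M_k(T;\chi). \]
The Keating--Snaith prediction for a single character is
\begin{equation}\label{eq:KS}
M_k(T;\chi)\sim c_k\prod_{p\mid q}\bigg(\sum_{m\geq0}\frac{d_k(p^m)^2}{p^m}\bigg)^{-1}T(\log T)^{k^2},
\end{equation}
where $d_k(n)$ is the $n$th coefficient of $\zeta(s)^k$. Accordingly, we put
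\begin{equation}\label{eq:gamma}
\gamma_k(q)=\frac{q^k}{\varphi(q)^{2k-1}}\prod_{p\mid q}\bigg(\sum_{m\geq0}\frac{d_k(p^m)^2}{p^m}\bigg)^{-1}\asymp_k q^{1-k}\Big(\frac{\varphi(q)}q\Big)^{(k-1)^2}.
\end{equation}
In particular $\gamma_1(q)=1$ and $\gamma_2(q)=q^{-1}\prod_{p\mid q}(1+1/p)^{-1}$.

\begin{conjecture}[Sahay \cite{Sah}]\label{conj}
For fixed $k>0$ and fixed $\alpha=a/q$, there is a constant $c_k(\alpha)$ such that $M_k(T;\alpha)\sim c_k(\alpha)T(\log T)^{k^2}$.
\end{conjecture}

The case $k=1$ is due to Rane \cite{Ran}. The case $k=2$ is due to Andersson \cite{And}, and is reproved in \cite[Theorem 1.2]{Sah}. For integers $k$, Sahay obtained the value $c_k(a/q)=c_k\gamma_k(q)$ by assuming a splitting conjecture and a random matrix conjecture for every product of $k$ Dirichlet $L$-functions. On the Generalized Riemann Hypothesis (GRH), and again for integers $k$, he proved
\[ T(\log T)^{k^2}\ll_{q,k}M_k(T;a/q)\ll_{q,k,\epsilon}T(\log T)^{k^2+\epsilon}. \]
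Hagen \cite{Hag1}, also on GRH, removed the $\epsilon$ and treated all real $k>1/2$. He has since proved sharp unconditional bounds for mixed moments of Dirichlet $L$-functions of total order at most four, and pointed out that they apply to the Hurwitz zeta function \cite{Hag2}. In these results for $k\neq1$, the shift is fixed.

Our main theorem is unconditional and allows $q$ to grow.

\begin{theorem}\label{thm:main}
Fix $k>0$ and $\epsilon>0$. The following hold as $T\to\infty$, uniformly for $\alpha=a/q\in(0,1]$ with
\begin{equation}\label{eq:range}
q\leq(\log T)^{\min(k,k^2)-\epsilon}.
\end{equation}
\begin{enumerate}
\item[(i)] We have $M_k(T;\alpha)\gg\gamma_k(q)T(\log T)^{k^2}$.
\item[(ii)] If $k\leq2$ and $\alpha\geq1/\log T$, then
\[ M_k(T;\alpha)\sim S_k(T;q)\asymp\gamma_k(q)T(\log T)^{k^2}. \]
\end{enumerate}
\end{theorem}

Thus Sahay's arithmetic factor is correct up to constants independent of $q$. The condition on $\alpha$ in (ii) keeps the single term $\alpha^{-s}$ from dominating, and is automatic when $k\leq1$. Part (i) removes both GRH and the restriction on $k$ from the lower bounds of \cite{Sah,Hag1}. For fixed $q$, part (ii) can also be deduced from the bounds in \cite{Hag2}. To reach the range \eqref{eq:range} we have to find cancellation in the sum \eqref{eq:decomp}.

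The theorem gives the constant in Conjecture~\ref{conj} for real $k$, with no conjecture about products of distinct $L$-functions.

\begin{corollary}\label{cor:constant}
Fix $k>0$ and $\alpha=a/q$, and suppose that \eqref{eq:KS} holds for each $\chi$ modulo $q$. If $k>2$, assume also GRH for these characters. Then Conjecture~\ref{conj} holds with $c_k(\alpha)=c_k\gamma_k(q)$.
\end{corollary}

Irrational shifts behave differently. Heap and Sahay \cite{HSa} proved that $M_k(T;\alpha)\asymp T(\log T)^k$ for $0\leq k\leq2$ when $\alpha$ has irrationality exponent less than $3$. Our remaining theorems cover rational and irrational shifts at once, and describe the passage from one behaviour to the other. With $\|\cdot\|$ the distance to the nearest integer, put
\[ \lambda_q=\lambda_q(\alpha,T)=\min\Big(\log T,\ \log\frac1{\|q\alpha\|}\Big). \]

\begin{theorem}\label{thm:large}
Fix $1\leq k\leq2$. For large $T$, uniformly for $0<\alpha\leq1$,
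\[ M_k(T;\alpha)\asymp T\Big(\alpha^{-k}+(\log T)^k+\max_{q\geq1}\gamma_k(q)\lambda_q^{k^2}\Big). \]
\end{theorem}

For $k<1$ there is an intermediate regime, in which the exponent of $\log T$ is linear in $k$. This is the freezing familiar from Derrida's random energy model \cite{Der}. Define
\[ E_k(\theta)=\begin{cases}k^2+(1-k)\theta&\text{if }0\leq\theta\leq k^2,\\ k(2\sqrt\theta-\theta)&\text{if }k^2\leq\theta\leq1,\\ k&\text{if }\theta\geq1.\end{cases} \]

\begin{theorem}\label{thm:small}
Fix $0<k<1$ and $\alpha_0>0$, and write $q=(\log T)^{\theta_q}$. Uniformly for $\alpha_0\leq\alpha\leq1$,
\[ M_k(T;\alpha)=T(\log T)^{o(1)}\min_{q\geq1}\Big\{(\log T-\lambda_q)^k+(\log T)^{E_k(\theta_q)}\Big\}. \]
\end{theorem}

In particular, the exponent in \eqref{eq:range} cannot be increased in Theorem~\ref{thm:main}(ii) when $k\neq1$.

\begin{corollary}\label{cor:optimal}
Fix $0<k\leq2$ and $\theta>\min(k,k^2)$. Let $a/q\in[\frac12,1]$ with $q=(\log T)^{\theta+o(1)}$. Then $M_k(T;a/q)/S_k(T;q)$ tends to $0$ if $k<1$, and to $\infty$ if $k>1$.
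\end{corollary}

For the fourth moment we obtain an asymptotic formula for every shift. We write $x_+=\max(x,0)$.

\begin{theorem}\label{thm:fourth}
As $T\to\infty$, uniformly for $(\log T)^{-1/2}\leq\alpha\leq1$,
\[ M_2(T;\alpha)\sim2T(\log T)^2+\frac T{2\pi^2}\max_{q\geq1}\gamma_2(q)\Big\{2\lambda_q^4-(2\lambda_q-\log T)_+^4\Big\}. \]
If $\zeta(s,\alpha)$ is replaced by $\zeta^*(s,\alpha)=\zeta(s,\alpha)-\alpha^{-s}$, this holds uniformly for $0<\alpha\leq1$.
\end{theorem}

For fixed rational $\alpha$ this is the leading term found by Andersson. For fixed irrational $\alpha$, the term with index $q$ in Theorems~\ref{thm:large} and~\ref{thm:fourth} matters most when $\log T\asymp\log(1/\|q\alpha\|)$. Hence, for $1<k\leq2$,
\[ M_k(T;\alpha)\asymp T(\log T)^k\iff\Big(\log\frac1{\|q\alpha\|}\Big)^k\ll\frac{q^k}{\varphi(q)^{k-1}}\quad\text{for all }q. \]
Likewise, $M_2(T;\alpha)$ is asymptotic to the Gaussian value $2T(\log T)^2$ exactly when $\log^2(1/\|q\alpha\|)=o(q^2/\varphi(q))$. These are the optimal replacements for the hypothesis of \cite{HSa}.

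We do not prove Conjecture~\ref{conj} for any new $k$, since its case $\alpha=1$ is the moment conjecture for $\zeta(s)$. Nor do we obtain unconditional upper bounds for $k>2$.

To prove these results we cut $\zeta(s,\alpha)$ into smooth blocks. In a product of one block with the conjugate of another, we apply the functional equation to the longer block only. The fourth moment then reduces to a single elementary counting problem. The same device shows that, for $q\leq(\log T)^2$, the modulus of \eqref{eq:decomp} differs from that of its largest term by an amount of Gaussian size in $L^4$. The principle that one term dominates such a sum goes back to Bombieri and Hejhal \cite{BH}. For the individual terms we use the truncated Euler products and H\"older inequalities of \cite{Har,HRS,HS}. We adapt their length to the distance of a block from $\sqrt T$, so that no twisted fourth moment formula is needed. A different comparison with the random model, for short sums and $1\leq k\leq2$, is given in \cite{DWZZ}.

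Section~\ref{sec:fourth} proves Theorem~\ref{thm:fourth}. Section~\ref{sec:compare} compares \eqref{eq:decomp} with its terms, and Section~\ref{sec:components} estimates their moments. Theorems~\ref{thm:large}, \ref{thm:main} and~\ref{thm:small} are proved in Sections~\ref{sec:large}, \ref{sec:main} and~\ref{sec:small} respectively, with the two corollaries at the ends of the last two sections.

\section{Proof of Theorem~\ref{thm:fourth}}\label{sec:fourth}

From now on $T$ is large, $s=\frac12+it$, $e(z)=e^{2\pi iz}$, and
\[ \LL=\log T,\qquad w=(\log\LL)^2. \]
Thus $w=\LL^{o(1)}$, while $e^w$ exceeds every fixed power of $\LL$. We write $\E f=T^{-1}\int_T^{2T}f(t)\,dt$ and $\|f\|_p=(\E|f|^p)^{1/p}$. For a fixed smooth $\omega\geq0$ supported in $[\frac12,3]$, we write $\E_\omega f=\int\omega(\tau)f(T\tau)\,d\tau$ and $\widehat\omega=\int\omega$. The letters $x,x'$ run over positive real numbers congruent to $\alpha$ modulo $1$. All estimates in this section are uniform in $\alpha$.

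\subsection{Smooth Blocks}
For $\frac12\leq\sigma\leq1$, $T/2\leq t\leq3T$ and $T\leq Y\ll T$, the proof of \cite[Theorem 4.11]{Tit} gives
\begin{equation}\label{eq:approx}
\zeta(\sigma+it,\alpha)=\sum_{x\leq Y}x^{-\sigma-it}+O(T^{-1/2}).
\end{equation}
The mean value theorem of Montgomery and Vaughan \cite{MV} gives
\begin{equation}\label{eq:MV}
\int_{T_1}^{T_2}\Big|\sum_xb_xx^{-it}\Big|^2dt=\sum_x|b_x|^2\big(T_2-T_1+O(x+1)\big),
\end{equation}
and so
\begin{equation}\label{eq:second}
M_1(T;\alpha)\sim T(\LL+1/\alpha).
\end{equation}

Fix a smooth $\rho\geq0$ supported in $[-1,1]$ with $\int\rho=1$. Put $\rho_y(u)=\rho(\log u-y)$ and
\[ F_y=F_y(t;\alpha)=\sum_x\rho_y(x)x^{-s},\qquad F_J=\int_JF_y\,dy. \]
Averaging \eqref{eq:approx} over $Y$, we find
\begin{equation}\label{eq:blocks}
\zeta(s,\alpha)=F_{(-\infty,\LL+2]}+O(T^{-1/2}),\qquad\zeta^*(s,\alpha)=F_{[2,\LL+2]}+O(1).
\end{equation}
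The sign and normalization of $\rho$ matter only here and in main terms. The lemmata below and Proposition~\ref{prop:fourth}(ii) hold for any smooth $\rho$ supported in $[-1,1]$, with constants depending on bounds for its derivatives.

\begin{lemma}\label{lem:dual}
There is a function $\vartheta=\vartheta(t)$ of modulus $1$ such that, for $0\leq y\leq\LL+2$ and $T/2\leq t\leq3T$,
\[ \ov{F_y}=\vartheta B_y+O(T^{-1/4}),\qquad B_y=\sum_{m\geq1}e(m\alpha)\rho_y\Big(\frac t{2\pi m}\Big)m^{-s}. \]
\end{lemma}

\begin{proof}
With $\widetilde\rho(z)=\int\rho(u)e^{uz}du$, we have
\[ F_y=\frac1{2\pi i}\int_{(1)}\widetilde\rho(z)e^{yz}\zeta(s+z,\alpha)\,dz. \]
Move the contour to $\Re z=-3/4$. By the decay of $\widetilde\rho$, the pole and the range $|z|>T^{1/3}$ are negligible. Write $\zeta(s)=\Xi(s)\zeta(1-s)$. On the rest of the line, Hurwitz's formula \cite[\S2.17]{Tit} and Stirling's formula give
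\[ \zeta(s+z,\alpha)=\Xi(s)\Big(\frac t{2\pi}\Big)^{-z}\sum_{m\geq1}e(-m\alpha)m^{s+z-1}+O(|z|^2T^{-1/4}). \]
Mellin inversion proves the lemma with $\vartheta=\ov{\Xi(s)}$.
\end{proof}

\subsection{Counting Lemmata}
Let
\[ \BB(H,\eta)=\{(h,r)\in\mathbb Z^2:1\leq h\leq H,\ |h\alpha-r|\leq\eta\}. \]

\begin{lemma}\label{lem:bohr}
Either $|\BB(H,\eta)|\ll\eta H$, or $\BB(H,\eta)$ consists of multiples of one primitive vector $(q',a')\in\BB(H,\eta)$, in which case
\[ |\BB(H,\eta)|\leq\min\big(H/q',\ \eta/|q'\alpha-a'|\big). \]
\end{lemma}

\begin{proof}
If a nonempty $\BB$ lies on a line through the origin, the second alternative holds. If it does not, the convex hull of $\pm\BB$ is a lattice polygon of area at most $4\eta H$, and Pick's theorem gives the first.
\end{proof}

Call $\alpha$ \emph{major} if there is a fraction $a/q$ with
\[ q\leq\LL^{21},\qquad|q\alpha-a|\leq e^{-w/2}. \]
Such a fraction is unique. We then put
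\[ \delta=\alpha-a/q,\qquad\lambda=\lambda_q,\qquad y_0=\LL-\lambda. \]
Note that $\lambda\geq w/2$, and that $|q\alpha-a|\leq e^{-\lambda}$ with equality if $y_0>0$. If $\alpha$ is not major, terms involving $q$ and $\lambda$ in this section are to be omitted.

\begin{lemma}\label{lem:block}
For $2\leq y\leq\LL+2$ we have
\[ \E_\omega|F_y|^4\ll w+\one_{y\geq y_0-w}\,\lambda/q. \]
In particular $\|F_y\|_4\ll\LL^{1/4}$.
\end{lemma}

\begin{proof}
Put $N=e^y$ and $M=T/N$. By Lemma~\ref{lem:dual}, $|F_y|^4\ll|F_yB_y|^2+1$. Integration by parts gives
\[ \E_\omega|F_yB_y|^2\ll\frac1T\sum_{x,x'\asymp N}\ \sum_{m,m'\asymp M}(1+|xm-x'm'|)^{-4}. \]
It suffices to show that, for $K\geq1$, the number of solutions of $|xm-x'm'|\leq K$ is $O(K^3T)$ times the claimed bound. We use the identity
\begin{equation}\label{eq:identity}
xm-x'm'=xh-um',\qquad h=m-m',\quad u=x'-x\in\mathbb Z.
\end{equation}
There are $O(KT)$ solutions with $hu=0$. By symmetry, we may take $h>0$ in the others.

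Write $g=(h,u)$, $h=gh_0$, $u=gu_0$, $x=n+\alpha$ and $r=u_0m'-nh_0$. Then $(h_0,r)\in\BB_g:=\BB(CM/g,K/g)$ for a constant $C$. Given $g,h_0,r$, there are $O(KNh_0/M)$ choices for the nonzero integer $u_0$. Each fixes $m'$ modulo $h_0$, which leaves $O(M/h_0)$ choices, and then $n$ is determined. So the number of these solutions is $\ll KN\sum_{g\leq CM}|\BB_g|$.

For $g\leq Ke^{w/2}$, the trivial bound $|\BB_g|\ll KM/g$ has sum $O(K^2Mw)$. For larger $g$ apply Lemma~\ref{lem:bohr}. The first alternative contributes $O(KM)$ in all, and the second contributes $O(M)$ for those $g$ with $q'>\LL^{21}$. For any other $g$, the shift $\alpha$ is major, $q'=q$, and $g\ll Ke^\lambda$. The bound $|\BB_g|\ll M/(gq)$ then has sum $O(KM\lambda/q)$. If $y<y_0-w$, we use instead $|\BB_g|\leq Ke^\lambda/g\leq KMe^{-w}/g$, which has sum $O(KM)$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $NM\asymp N'M'\asymp X\leq T$. Consider quadruples with $x\asymp N$, $x'\asymp N'$, $m\asymp M$, $m'\asymp M'$, where $x,x'\geq2$ and $m,m'\leq CM$.
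\begin{enumerate}
\item[(i)] For $K\geq1$, the number with $|xm-x'm'|\leq K$ is $\ll KX\LL^3$.
\item[(ii)] For $\eta<\frac12$, the number with $m\neq m'$ and $|xm-x'm'|\leq\eta$ is
\[ \ll X\LL^{9/2}\big(|\BB(CM,\eta)|/M\big)^{1/2}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $v$, let $R(v)$ count the pairs $(x,h)$ with $x\asymp N$, $1\leq h\leq CM$ and $|xh-v|\leq\frac12$. Suppose that two such pairs satisfy $|x_1h_1-x_2h_2|\leq1$. There are $O(X)$ possibilities with $h_1=h_2$. If $h_1>h_2$, then $(x_2-x_1)h_2$ is a positive integer within $1$ of $x_1(h_1-h_2)$. With $d$ the divisor function, it follows that
\[ \sum_vR(v)^2\ll X+\sum_vR(v)\sum_{|j|\leq1}d(v+j)\ll X+\Big(X\LL^3\sum_vR(v)^2\Big)^{1/2}. \]
Hence $\sum R(v)^2\ll X\LL^3$. The same holds with $N',M'$ in place of $N,M$, and Cauchy--Schwarz gives (i).

In (ii), \eqref{eq:identity} shows that $\|h\alpha\|\leq\eta$, and that $m'$ divides the integer nearest to $x|h|$. There are $O(N|\BB(CM,\eta)|)$ pairs $(x,h)$. Since $\sum_{v\ll X}d(v)^4\ll X\LL^{15}$, we have $\sum R(v)d(v)^2\ll X\LL^9$. Another application of Cauchy--Schwarz gives (ii).
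\end{proof}

\subsection{The Main Terms}

\begin{proposition}\label{prop:fourth}
\textup{(i)} For $J=[w,\LL-w]$,
\[ \E_\omega|F_J|^4=\widehat\omega\Big(2\LL^2+\frac{\gamma_2(q)}{2\pi^2}\big\{2\lambda^4-(2\lambda-\LL)_+^4\big\}\Big)+O\Big(w^3\LL+\frac{w\lambda^3}q\Big). \]
\textup{(ii)} If $\alpha$ is major, $J=[w,y_0-w]$ and $|f|\leq1$, then
\[ \E_\omega\Big|\int_Jf(y)F_y\,dy\Big|^4\ll y_0^2+w^3y_0. \]
\end{proposition}

\begin{proof}
For $\yy\in J^4$ put $I(\yy)=\E_\omega F_{y_1}\ov{F_{y_2}}\,\ov{F_{y_3}}F_{y_4}$. By integration by parts, $I(\yy)\ll1/T$ unless $|y_1-y_2-y_3+y_4|\leq5$, which we assume from now on. The region where $|y_2-y_1|\leq w$ and $|y_3-y_1|\leq w$ contributes $\ll w^2\int_J\E_\omega|F_y|^4dy$. By Lemma~\ref{lem:block}, this is acceptable in both parts.

The function $I$ is symmetric in $y_2,y_3$, and $I(y_2,y_1,y_4,y_3)=\ov{I(\yy)}$. Let $\RR$ be the region $y_2-y_1>w$. The rest of the integral of $I$ equals
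\begin{equation}\label{eq:regions}
2\Re\int_\RR I+\int_{\RR,\ |y_3-y_1|\leq w}I+\int_{\RR,\ |y_4-y_2|\leq w}\ov I.
\end{equation}
For (ii) it similarly suffices to bound $\int_\RR|I|$. On $\RR$ we apply Lemma~\ref{lem:dual} to the second and fourth factors. Up to $O(T^{-1/5})$, $I(\yy)$ equals
\begin{multline}\label{eq:I}
\sum_{x,m,x',m'}\frac{e((m-m')\alpha)}{\sqrt{xmx'm'}}\rho_{y_1}(x)\rho_{y_3}(x')\\
\times\int\omega(\tau)\Big(\frac{x'm'}{xm}\Big)^{iT\tau}\rho_{y_2}\Big(\frac{T\tau}{2\pi m}\Big)\rho_{y_4}\Big(\frac{T\tau}{2\pi m'}\Big)d\tau.
\end{multline}
Call a term \emph{diagonal} if $x=x'$ and $m=m'$. If $\alpha$ is major, then $n=q(x-\delta)$ and $n'=q(x'-\delta)$ are integers congruent to $a$ modulo $q$, and we call a term \emph{rational} if $m\neq m'$ and $nm=n'm'$. We claim that, with an error $O(\LL^{-5})$, we need keep only the diagonal terms and, when $\min(y_1,y_3)\geq y_0-w/2$, the rational terms.

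To see this, suppose that $y_1\leq y_3$, the other case being the same with the roles of the primed and unprimed variables exchanged. Put $N=e^{y_1}$, $M=Te^{-y_2}$, $X=NM\ll Te^{-w}$ and $\eta=\LL X/T$. Each term of \eqref{eq:I} is
\[ \ll_AX^{-1}(1+T|xm-x'm'|/X)^{-A}. \]
By Lemma~\ref{lem:count}(i), the absolute values of the terms with $|xm-x'm'|>\eta$ have sum $O(\LL^{-5})$. Let $\BB=\BB(CM,\eta)$. If $|\BB|\leq M\LL^{-20}$, Lemma~\ref{lem:count}(ii) gives the same bound for all other non-diagonal terms.

If $|\BB|>M\LL^{-20}$, the second alternative of Lemma~\ref{lem:bohr} holds, with $q'\ll\LL^{20}$ and $|q'\alpha-a'|\leq\LL^{21}N/T\leq\LL^{21}e^{-w}$. So $\alpha$ is major, $(q',a')=(q,a)$, and $y_1\geq y_0-w/2$. Since $\BB$ consists of multiples of $(q,a)$, \eqref{eq:identity} shows that $xm-x'm'=(m-m')\delta$ for each remaining non-diagonal term. Such a term is rational, which proves the claim. The total error after integration over $\yy$ is $O(\LL^{-2})$.

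In (ii) only diagonal terms are left, with $\log x$ and $\log m$ in intervals of length $O(y_0)$. They contribute $\ll\sum1/(xm)\ll y_0^2$, as required. In (i), the diagonal terms contribute $\widehat\omega\LL^2/2+O(w\LL)$ to each of the three integrals in \eqref{eq:regions}. This gives the term $2\LL^2$.

For a rational term we write uniquely
\[ n=gu,\quad n'=gv,\quad m=lv,\quad m'=lu,\qquad(u,v)=1,\quad u\neq v, \]
and put $(G,H,U,V)=(\log g,\log l,\log u,\log v)$. Here $m\equiv m'\pmod q$ and $xm-x'm'=(m-m')\delta$. Both oscillating factors in \eqref{eq:I} are therefore $1+O(T|\delta|/\min(x,x'))$, and $T|\delta|\leq e^{y_0}$. Let $\PP$ be the polytope
\[ G,H,U,V\geq0,\qquad G+\min(U,V)\geq y_0,\qquad G+H+U+V\leq\LL. \]
Let $\PP^+$ and $\PP^-$ be obtained by relaxing, respectively tightening, each inequality by $5w$. After integration over $\yy\in\RR$, a retained rational term is $O(q/(gluv))$. It vanishes outside $\PP^+$, and inside $\PP^-$ it equals $(\widehat\omega+O(e^{-w}))q/(gluv)$. The polytope $\PP^+$ has diameter $O(\lambda)$, and
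\[ \operatorname{vol}\PP=\frac13\int_0^\infty\big(\LL-U-\max(U,y_0)\big)_+^3dU=\frac{2\lambda^4-(2\lambda-\LL)_+^4}{24}. \]

We sum $q/(gluv)$ over a unit cube in these coordinates, subject to $gu\equiv gv\equiv a\pmod q$. This sum is always $O(1/q)$. Indeed, if $u<v$ then $v\equiv u$ forces $v>q$, so the sum over $v$ saves a factor $q$. Also $gu\gg e^w$, so one of $g,u$ exceeds $q$, and the congruence on $gu$ saves another factor $q$. For a cube inside $\PP^-$, we detect $(u,v)=1$ with the M\"obius function and find that the sum is
\[ \frac{\varphi(q)}{q^2}\sum_{(d,q)=1}\frac{\mu(d)}{d^2}+O(e^{-w})=\frac6{\pi^2}\gamma_2(q)+O(e^{-w}). \]
Only $O(w\lambda^3)$ cubes of the unit grid meet $\PP^+$ without lying in $\PP^-$. So the rational terms contribute
\[ \frac{12}{\pi^2}\,\widehat\omega\,\gamma_2(q)\operatorname{vol}\PP+O(w\lambda^3/q) \]
to the first term of \eqref{eq:regions}. In the other two terms $|U-V|\ll w$, so their contribution there is $O(w\lambda^3/q)$. This proves (i).
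\end{proof}

We can now prove Theorem~\ref{thm:fourth}. Since $1/q\ll w\gamma_2(q)$, the error in Proposition~\ref{prop:fourth}(i) is of smaller order than the main term. Approximating $\one_{[1,2]}$ from above and below by functions $\omega$ gives an asymptotic formula for $\|F_J\|_4$. By \eqref{eq:blocks} and Lemma~\ref{lem:block},
\begin{equation}\label{eq:edges}
\|\zeta^*(s,\alpha)-F_{[w,\LL-w]}\|_4\ll w\LL^{1/4}.
\end{equation}
This is $o(\LL^{1/2})$, and so is $|\alpha^{-s}|$ when $\alpha\geq\LL^{-1/2}$.

It remains to identify the maximum in the theorem. An index $r$ with $r>\LL^{21}$ or $\lambda_r<w/2$ gives a term $o(\LL^2)$. Other indices occur only when $\alpha$ is major. They are multiples of $q$ with $\lambda_r\leq\lambda$ and $\gamma_2(r)\leq\gamma_2(q)$. As $2\lambda^4-(2\lambda-\LL)_+^4$ is increasing on $[0,\LL]$, the theorem follows.

\section{Comparison with the Dirichlet components}\label{sec:compare}

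In this section $1\leq k\leq2$ and $q\leq\LL^A$, with $A$ fixed. Starred sums are over reduced residues in $[1,q]$. For a bounded function $f$ vanishing for large arguments, define
\[ L_\chi[f]=\sum_n\chi(n)(f*\rho)\Big(\log\frac nq\Big)n^{-s},\qquad G_\chi[f]=\frac{q^s}{\varphi(q)}L_\chi[f]. \]
Then $\int f(y)F_y(t;b/q)\,dy=\sum_\chi\ov\chi(b)G_\chi[f]$. Consider the seminorm
\[ \Sn[f]=\Big(\sum_\chi\E|G_\chi[f]|^{2k}\Big)^{1/2k}\leq\Big\|\sum_\chi|G_\chi[f]|^2\Big\|_2^{1/2}. \]
Parseval's identity for the characters and Lemma~\ref{lem:block} give
\begin{equation}\label{eq:Strivial}
\Sn[f]\ll\LL^{1/4}\int|f|\qquad\text{if $f$ is supported in }[2,\LL+2].
\end{equation}
In the same way, \eqref{eq:edges} and the bound $\varphi(q)^{-1}\sum_b^*q/b\ll w$ give
\begin{equation}\label{eq:SvsS}
(S_k(T;q)/T)^{1/2k}=\Sn[\one_{[w,\LL-w]}]+O(w\LL^{1/4}).
\end{equation}

\begin{proposition}\label{prop:compare}
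If $q\leq\LL^2$ and $J\subseteq[w,\LL-w]$ is an interval, then
\[ \|F_J(t;a/q)\|_{2k}=\Sn[\one_J]+O(\LL^{1/2}). \]
\end{proposition}

Write $F^b=F_J(t;b/q)$ and $G_\chi=G_\chi[\one_J]$. For $(ac,q)=1$, put
\[ \Delta_{a,c}=F^a\ov{F^{ac}}-\frac1{\varphi(q)}\sideset{}{^*}\sum_bF^b\ov{F^{bc}}=\sum_{\chi\neq\nu}\ov\chi(a)\nu(ac)G_\chi\ov{G_\nu}. \]

\begin{lemma}\label{lem:Delta}
Under the hypotheses of Proposition~\ref{prop:compare}, $\|\Delta_{a,c}\|_2\ll\LL$.
\end{lemma}

We first deduce the proposition. Let $\Sigma=\sum_\chi|G_\chi|^2$ and $\Sigma_0=\max_\chi|G_\chi|^2$. Then $|F^a|^2-\Sigma=\Delta_{a,1}$, and orthogonality gives
\[ (\Sigma-\Sigma_0)^2\leq\Sigma(\Sigma-\Sigma_0)\leq\sum_{\chi\neq\nu}|G_\chi G_\nu|^2=\frac1{\varphi(q)^2}\sideset{}{^*}\sum_{b,c}|\Delta_{b,c}|^2. \]
The quantity $\Theta=(\sum_\chi|G_\chi|^{2k})^{1/2k}$ satisfies $\Sigma_0\leq\Theta^2\leq\Sigma$. By the lemma, $\||F^a|^2-\Theta^2\|_2\ll\LL$. Hence $\||F^a|-\Theta\|_4\ll\LL^{1/2}$, and the proposition follows.

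\begin{proof}[Proof of Lemma~\ref{lem:Delta}]
Write $F^b\ov{F^{bc}}$ as an integral over $(y,y')\in J^2$. The part of $\Delta_{a,c}$ with $y>y'$ is the conjugate of the part of $\Delta_{ac,c^{-1}}$ with $y<y'$, so we need only treat $y<y'$. Put
\[ \xi(n)=\one_{n\equiv a\,(q)}-\frac{\one_{(n,q)=1}}{\varphi(q)}. \]
Apply Lemma~\ref{lem:dual} to the second factor, and note that $e(mbc/q)=e(cnm/q)$ when $n\equiv b\pmod q$. With a negligible error, this part of $\Delta_{a,c}$ is
\[ \vartheta q^s\sum_{n,m}\frac{\xi(n)e(cnm/q)}{(nm)^s}\,\Omega\Big(\log\frac nq,\log\frac t{2\pi m}\Big), \]
where $\Omega(z,z')=\iint_{y<y'}\rho(z-y)\rho(z'-y')\,dy\,dy'$, integrated within $J^2$. All derivatives of $\Omega$ are bounded, and on its support $n,m\gg e^w$ and $nm\ll qT$. We expand the mean square against a weight $\omega\geq\one_{[1,2]}$.

Consider first the terms with $nm=n'm'$. Parametrize them as in Section~\ref{sec:fourth} and remove the condition $(u,v)=1$ by M\"obius inversion. For each $t$, they give
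\[ q\sum_{d,g,l\leq T^2}\frac{\mu(d)}{d^2gl}\sum_{u,v}\frac{\xi(gdu)\xi(gdv)}{uv}\,\Omega^*(\log u,\log v). \]
Here $\Omega^*$ depends on $d,g,l,t$, has bounded derivatives, and vanishes unless $gdu,gdv\geq e^{w-1}$. We may assume $(gd,q)=1$. By partial summation in both variables, the inner sum is $O(Q^2)$, where
\[ Q=\int_{z_0}^\infty\Big|\sum_{u\leq z}\xi(gdu)\Big|\frac{dz}{z^2},\qquad z_0=\max\Big(1,\frac{e^{w-1}}{gd}\Big). \]
The sum over $u\leq z$ is at most $1$ in modulus. It is also at most $z/\varphi(q)$ for $z<u_0$, where $u_0\in[1,q]$ solves $gdu_0\equiv a\pmod q$. For $g\leq q$ we use $Q^2\leq z_0^{-1/2}\ll(qd)^{1/2}e^{-w/2}$, which gives a total of $o(1)$. For $g>q$ we use $Q\ll1/u_0+\log(2q)/\varphi(q)$, which gives
\[ \sum_{q<g\leq T^2}\frac{Q^2}g\ll\frac\LL q+\frac{\LL\log^2(2q)}{\varphi(q)^2}\ll\frac\LL q. \]
So the terms with $nm=n'm'$ contribute $O(\LL^2)$.

Now let $r=nm-n'm'\neq0$. We estimate absolutely, so we may replace $|\xi(n)\xi(n')|$ by the condition that $n\equiv a_1$ and $n'\equiv a_2\pmod q$, for given reduced residues $a_1,a_2$. Place $n,m,n',m'$ in dyadic ranges of sizes $N,M,N',M'$. By integration by parts, we may suppose that $NM\asymp N'M'\asymp X\ll qT$, and each term is $\ll qX^{-1}(1+T|r|/X)^{-2}$. We count the solutions with $0<|r|\leq R$ in two ways.

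First fix $n,n'$, and let $g=(n,n')$. There are at most $2R/g$ values of $r$, and each fixes $m'$ modulo $n/g$. The count is therefore
\[ \ll\frac{NN'}{q^2}R\Big(\frac{M'}N+1\Big)\ll\frac{XR}{q^2}\Big(1+\frac N{M'}\Big). \]
Next let $g=(m,m')$, and write $m=gm_0$, $m'=gm_0'$, $r=gr_0$. Given $m_0'$ and $r_0$, the congruence $a_1m_0-a_2m_0'\equiv r_0$ fixes $m_0$ modulo $q$. Given $m_0$ as well, $n$ is fixed modulo $qm_0'$. Since $M\gg q\LL$, the count is
\[ \ll\sum_{g\ll M'}\frac{M'}g\cdot\frac Rg\Big(\frac M{gq}+1\Big)\Big(\frac{Ng}{qM'}+1\Big)\ll\frac{XR}{q^2}\Big(1+\frac{qM'}N\Big). \]
Thus each choice of dyadic ranges contributes
\[ \ll\frac X{qT}\Big(1+\min\Big(\frac N{M'},\frac{qM'}N\Big)\Big). \]
Summing over $N$ and $M'$, and then over $X$, gives $O(\LL^2+\sqrt q\,\LL)=O(\LL^2)$.
\end{proof}

\section{Moments of the components}\label{sec:components}

In this section $q\leq\LL^A$ with $A$ fixed, $\LL^{1/10}\leq\Lambda\leq\Lambda'\leq\LL$, and
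\[ \Pi=\Lambda\varphi(q)/q. \]

\subsection{The Random Model}
Put $\widetilde\chi(m)=q^{-1/2}\sum_b^*\ov\chi(b)e(bm/q)$. For bounded $f$ supported in $[0,\LL+2]$, Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:Ldual}
\ov{L_\chi[f]}=\vartheta q^{it}\sum_m\widetilde\chi(m)(f*\rho)\Big(\log\frac t{2\pi m}\Big)m^{-s}+O(T^{-1/5}).
\end{equation}
Say that a function $V$ has \emph{scale} $\Lambda$ if it is supported in an interval of length $O(\Lambda)$ and $V^{(j)}\ll_j\Lambda^{-j}$ for all $j\geq0$. A polynomial of \emph{type} $(\Lambda,\Lambda')$ for $\chi$ is a sum
\[ D=\sum_nc(n)V(\log n)n^{-s},\qquad c\in\{\chi,\widetilde\chi\}, \]
where $V$ has scale $\Lambda$ and vanishes beyond $\Lambda'$. The weight in \eqref{eq:Ldual} depends on $t$, but
\[ V\Big(u-\log\frac tT\Big)=V(u)-\int_0^{\log(t/T)}V'(u-\tau)\,d\tau. \]
By Minkowski's inequality, we may therefore ignore this dependence when bounding weighted $L^p$ norms with $p\geq1$. The same applies to linear combinations over $\chi$.

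Choose a smooth $f$ equal to $1$ on $(-\infty,\LL/3]$ and to $0$ on $[2\LL/3,\infty)$, with $f^{(j)}\ll_j\LL^{-j}$. Split \eqref{eq:blocks} using $f$ and $1-f$, and apply \eqref{eq:Ldual} to the second part. The truncation at $\LL+2$ does not affect the dual weight, and any weight $V$ may be cut off smoothly on the negative axis. Hence
\begin{equation}\label{eq:AFE}
L(s,\chi)=D_\chi+\ov{\vartheta q^{it}\widetilde D_\chi}+O(T^{-1/5}),
\end{equation}
where $D_\chi$ and $\widetilde D_\chi$ have type $(\LL,\LL)$, in the above sense, and length at most $T^{7/10}$.

Let $\X$ be completely multiplicative, with the $\X(p)$ independent and uniform on the unit circle. We write $\EE$ for the expectation after each $n^{-it}$ has been replaced by $\X(n)$. For Dirichlet polynomials of length at most $N\leq T$, \eqref{eq:MV} and polarization give
\begin{equation}\label{eq:transfer}
\E D_1\ov{D_2}=\EE D_1\ov{D_2}+O\Big(\frac NT\big(\EE|D_1|^2\,\EE|D_2|^2\big)^{1/2}\Big).
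\end{equation}

Let $\chi$ be induced by the primitive character $\chi^*$ modulo $q^*$, and put $q_1=q/q^*$. Detecting $(b,q_1)=1$ with the M\"obius function gives the standard formula
\[ \widetilde\chi(m)=\frac{\varepsilon_\chi}{\sqrt{q_1}}\sum_{d\mid(m,q_1)}d\,\mu(q_1/d)\ov{\chi^*}(q_1/d)\chi^*(m/d),\qquad|\varepsilon_\chi|=1. \]
Write $V(\log n)=\int\widehat V(u)n^{-iu}du$, so that $\widehat V(u)\ll_j\Lambda(1+\Lambda|u|)^{-j}$, and put $\X_u(n)=\X(n)n^{-iu}$. In the random model, a polynomial of type $(\Lambda,\Lambda')$ is then
\begin{equation}\label{eq:euler}
\int\widehat V(u)\,U(u)\prod_{p\leq e^{\Lambda'}}\Big(1-\frac{\chi(p)\X_u(p)}{\sqrt p}\Big)^{-1}du.
\end{equation}
Here $U=1$ if $c=\chi$, while if $c=\widetilde\chi$,
\begin{equation}\label{eq:U}
U(u)=\varepsilon_\chi\X_u(q_1)\prod_{p\mid q}\frac{1-\ov{\chi^*(p)\X_u(p)}\,p^{-1/2}}{1-\chi^*(p)\X_u(p)\,p^{-1/2}}.
\end{equation}
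In both cases $|U|=1$, and $U$ involves only primes dividing $q$.

\subsection{Truncated Euler Products}
The following construction is a variant of those in \cite{Har,HRS,HS}. Fix a large integer $B$. The complex parameters $z$ and real parameters $\beta$ below have modulus at most $B$, and implied constants may depend on $B$. Put $C=20B$, and let $r_0$ be large in terms of $B$. For integers $r\geq r_0$, define
\[ P_r=\sum_{\Lambda e^{-r-1}<\log p\leq\Lambda e^{-r}}\frac{\chi(p)}{p^s},\qquad\NN_r(z)=\sum_{n=0}^r\frac{(zP_r)^n}{n!}, \]
and
\[ \NN_\chi(z)=\prod_{r\geq r_0}\NN_r(z),\qquad W_\chi(\beta)=\prod_{r\geq r_0}\Big(|\NN_r(\beta)|^2+\Big|\frac{CP_r}r\Big|^{2Cr}\Big). \]
These ranges cover the primes up to $Y=\exp(\Lambda e^{-r_0})$, and $\sum1/p\ll1$ in each. The polynomial $\NN_\chi(z)$ has length at most $e^{\Lambda/100}$, and $W_\chi(\beta)$ is a sum of squared moduli of polynomials of at most that length. We have the elementary bounds
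\begin{equation}\label{eq:trunc}
|\NN_r(z)-e^{zP_r}|\leq e^{-r+3|zP_r|},\qquad|CP_r/r|^{2Cr}\leq e^{-r+2C^2|P_r|}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Suppose that $p_i\geq0$, $\sum p_i\leq B$, $0\leq\sigma\leq1$, and $\frac12\sum p_iz_i=\sigma\beta_1+(1-\sigma)\beta_2$. Then
\[ \prod_i|\NN_\chi(z_i)|^{p_i}\ll W_\chi(\beta_1)^\sigma W_\chi(\beta_2)^{1-\sigma}. \]
The product on the left may be empty.
\end{lemma}

\begin{proof}
Compare the $r$th factors. If $|P_r|\leq r/(10B)$, then \eqref{eq:trunc} gives $\NN_r(z)=e^{zP_r}(1+O(e^{-r/2}))$. The left factor is then at most $1+O(e^{-r/2})$ times the right factor. Otherwise $|\NN_r(z)|\leq|CP_r/r|^r$, and the left factor is at most $|CP_r/r|^{2Cr}$.
\end{proof}

\begin{lemma}\label{lem:means}
Let $D$ have type $(\Lambda,\Lambda')$ for $\chi$, let $j\in\{0,1,2\}$, and suppose that $D^j$ has length at most $Te^{-\Lambda/10}$. Then
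\begin{equation}\label{eq:mean1}
\E|D|^{2j}W_\chi(\beta)\ll\Pi^{(j+\beta)^2}(\Lambda'/\Lambda)^j.
\end{equation}
Suppose further that $\Lambda=\LL$, $\nu\neq\chi$ and $j,j'\in\{0,1\}$, and that $D'$ has type $(\LL,\LL)$ for $\nu$ and length at most $T^{9/10}$. Then, for every fixed $\eta>0$,
\begin{equation}\label{eq:mean2}
\E|D|^{2j}W_\chi(\beta)W_\nu(\beta')\ll\LL^{(j+\beta)^2+\beta'^2+\eta},
\end{equation}
and
\begin{equation}\label{eq:mean3}
\E D^j\NN_\chi(z_1)\NN_\nu(z_2)\ov{(D')^{j'}\NN_\chi(z_3)\NN_\nu(z_4)}\ll\LL^{\Re\{(j+z_1)\bar z_3+z_2(j'+\bar z_4)\}+\eta}.
\end{equation}
For $\Lambda=\LL$ and $j=1$, \eqref{eq:mean1} and \eqref{eq:mean2} also hold with $L(s,\chi)$ in place of $D$.
\end{lemma}

\begin{proof}
The last assertion follows from the others by \eqref{eq:AFE}. By \eqref{eq:transfer}, we may work in the random model. In \eqref{eq:mean3} this costs $T^{-1/20}\LL^{O(1)}$, because the computation below bounds the relevant mean squares by $\LL^{O(1)}$.

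Insert \eqref{eq:euler} for each copy of $D$ or $D'$. Use variables $u_h$ for the unconjugated copies and $u_h'$ for the conjugated ones. The expectation of the integrand factors over the primes dividing $q$, the other primes in each range $r$, and the primes above $Y$. The first factor has modulus at most $1$.

In the $r$th range, the Euler products and $e^{|P_r|}$ have bounded moments of every fixed order. By \eqref{eq:trunc}, replacing $\NN_r(z)$ by $e^{zP_r}$, and the $r$th factor of $W(\beta)$ by $|e^{\beta P_r}|^2$, changes that expectation by $O(e^{-r})$. After this replacement, each prime contributes $1+a_p\ov{b_p}/p+O(p^{-3/2})$. Here $a_p$ and $\ov{b_p}$ are the coefficients of $\X(p)/\sqrt p$ and $\ov{\X(p)}/\sqrt p$ in its local factor. Since $\sum1/p\ll1$ in each range, the whole expectation is
\begin{equation}\label{eq:primes}
\ll\exp\Big(\Re\sum_{p\leq e^{\Lambda'}}\frac{a_p\ov{b_p}}p\Big).
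\end{equation}

In \eqref{eq:mean1} we have $a_p=\chi(p)(\beta\one_{p\leq Y}+\sum_{h\leq j}p^{-iu_h})$, and $b_p$ is the same with $u_h'$ for $u_h$. Now
\[ \sum_{p\leq Y}\frac{|p^{iu}-1|}p\ll\log(2+\Lambda|u|),\qquad\sum_{p\leq Y,\ p\nmid q}\frac1p=\log\Pi+O(1). \]
So the primes up to $Y$ give $\Pi^{(j+\beta)^2}$, times bounded powers of the quantities $2+\Lambda|u|$, which the decay of $\widehat V$ absorbs. The larger primes give $\prod_{h,h'\leq j}K(u_h-u'_{h'})$, where
\[ K(u)=\exp\sum_{Y<p\leq e^{\Lambda'}}\frac{\cos(u\log p)}p\ll\frac{\Lambda'}\Lambda. \]
This settles $j\leq1$. For $|u|\leq1$, the prime number theorem also gives $K(u)\ll1+1/(\Lambda|u|)$. With $d\mu=\Lambda(1+\Lambda|u|)^{-30}du$, it follows that
\[ \iint K(u-u')^2\,d\mu(u)\,d\mu(u')\ll\Lambda'/\Lambda. \]
For $j=2$, Cauchy--Schwarz bounds the integral of the four factors $K$ by the square of this. That proves \eqref{eq:mean1}.

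In \eqref{eq:mean3} we have, for $p\leq Y$,
\[ a_p=\chi(p)(jp^{-iu}+z_1)+\nu(p)z_2,\qquad b_p=\chi(p)z_3+\nu(p)(j'p^{-iu'}+z_4). \]
The primes above $Y$ contribute $O(1)$ to the sum in \eqref{eq:primes}, and by the decay of $\widehat V$ we may assume $|u|,|u'|\leq1$. The terms with $|\chi(p)|^2$ or $|\nu(p)|^2$ give the stated exponent, as before. The other terms contain the nonprincipal character $\chi\ov\nu$ or its conjugate. For any fixed $\eta'>0$, their sum over $p\leq\exp(\LL^{\eta'})$ is trivially $O(\eta'\log\LL+1)$. Their sum over larger primes is $O_{\eta'}(1)$, by the Siegel--Walfisz theorem. This proves \eqref{eq:mean3}. The same argument, with $a_p=\chi(p)(jp^{-iu}+\beta)+\nu(p)\beta'$ and the corresponding $b_p$, proves \eqref{eq:mean2}.
\end{proof}

For lower bounds we use, as in \cite{HS}, the function
\[ \Psi_\chi=\NN_\chi(k-1)\ov{\NN_\chi(k)}. \]

\begin{lemma}\label{lem:first}
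Fix $k>0$. Let $D=\sum_{n\leq qT}c(n)V_n(t)n^{-s}$, where $c\in\{\chi,\widetilde\chi,\nu\}$. Suppose that the $V_n$ have uniformly bounded size and variation on $[T,2T]$, and that $V_n=1$ for $n\leq e^{\Lambda/4}$. Up to $o(1)$, the mean $\E D\Psi_\chi$ does not depend on the $V_n$. There is a positive $\mathfrak m\gg\Pi^{k^2}$, independent of $\chi$, such that
\begin{align*}
\E D\Psi_\chi&=\mathfrak m+o(1)&&\text{if }c=\chi,\\
\E q_1^{it}D\Psi_\chi&=\varepsilon_\chi\mathfrak m\prod_{p\mid q,\ p\nmid q^*}\Big(1-\frac1p\Big)+o(1)&&\text{if }c=\widetilde\chi.
\end{align*}
\end{lemma}

\begin{proof}
The polynomials $\NN_\chi$ have length at most $T^{1/100}$ and divisor-bounded coefficients, and $|c(n)|\leq\sqrt q$. Every nonzero frequency is $\gg T^{-1/100}/q$. Termwise integration therefore shows that the off-diagonal terms contribute $O(T^{-1/3})$.

The diagonal involves only $n\leq qe^{\Lambda/100}$. So we may compute it in the random model, with $D$ replaced by $U(0)$ times the Euler product in \eqref{eq:euler} at $u=0$. By \eqref{eq:U}, the mean of $\ov{\X(q_1)}U(0)$ is the factor multiplying $\mathfrak m$ in the statement. The primes above $Y$ contribute $1$. The $r$th range contributes a real number $\prod_pm_p+O(e^{-r})$, independent of $\chi$. The product is over the primes $p\nmid q$ in that range, and
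\[ m_p=\sum_{n\geq0}\frac{k^n}{n!\,p^n}\sum_{i=0}^n\frac{(k-1)^i}{i!}\geq1+\frac{k^2}p, \]
since the inner sums are nonnegative. As $r_0$ is large, the lemma follows.
\end{proof}

\subsection{Upper and Lower Bounds}

\begin{proposition}\label{prop:S}
\textup{(i)} If $0<k<1$, then $S_k(T;q)\asymp\gamma_k(q)T\LL^{k^2}$.

\textup{(ii)} If $1<k\leq2$, $\LL^{1/2}\leq\lambda\leq\LL$ and $J=[\LL-\lambda+w,\LL-w]$, then
\[ \Sn[\one_J]+\LL^{2/5}\asymp\big(\gamma_k(q)\lambda^{k^2}\big)^{1/2k}+\LL^{2/5}. \]
\end{proposition}

\begin{proof}
We use Lemmas~\ref{lem:pointwise} and~\ref{lem:means} throughout, together with the estimate $\gamma_k(q)\asymp q^k\varphi(q)^{1-2k}(\varphi(q)/q)^{k^2}$.

For (i), take $\Lambda=\LL$ and write $L=L(s,\chi)$. By H\"older's inequality,
\[ \E|L|^{2k}\ll\big(\E|L|^2W_\chi(k-1)\big)^k\big(\E W_\chi(k)\big)^{1-k}\ll\Pi^{k^2}. \]
By \eqref{eq:approx}, $L$ differs from $\sum_{n\leq qT}\chi(n)n^{-s}$ by $O(\sqrt{q/T})$. So Lemma~\ref{lem:first} gives $|\E L\Psi_\chi|\gg\Pi^{k^2}$. On the other hand, $|\E L\Psi_\chi|$ is at most
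\[ \big(\E|L|^{2k}\big)^{1/2}\big(\E|L\NN_\chi(k-1)|^2\big)^{(1-k)/2}\big(\E|\NN_\chi(k-1)|^2|\NN_\chi(k)|^{2/k}\big)^{k/2}. \]
The last two means are $O(\Pi^{k^2})$, and (i) follows.

For the upper bound in (ii), take a smooth partition of unity which is dyadic in the distance to the endpoints of the components of $J\setminus\{\LL/2\}$. This gives $\one_J=f_0+\sum_{i\geq1}f_i$, with all the functions supported in $J$ and $\int|f_0|\ll\LL^{1/10}$. Each other $f_i$ has a scale $\Lambda_i\in[\LL^{1/10},\lambda]$, and is supported on one side of $\LL/2$ at distance at least $\Lambda_i$ from it. Each dyadic interval contains $O(1)$ of the $\Lambda_i$. By \eqref{eq:Strivial}, $\Sn[f_0]\ll\LL^{2/5}$.

If $f_i$ is supported to the right of $\LL/2$, we apply \eqref{eq:Ldual} to $L_\chi[f_i]$. If it is supported to the left, then $\lambda>\LL/2$, and we leave $L_\chi[f_i]$ as it is. In either case we get a polynomial $D$ of type $(\Lambda_i,\lambda)$ and length at most $\sqrt Te^{-\Lambda_i/2}$. With $\Lambda=\Lambda_i$,
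\begin{align*}
\E|D|^{2k}&\ll\big(\E|D|^4W_\chi(k-2)\big)^{k/2}\big(\E W_\chi(k)\big)^{1-k/2}\\
&\ll\Big(\frac{\varphi(q)}q\lambda\Big)^{k^2}\Big(\frac{\Lambda_i}\lambda\Big)^{k^2-k}.
\end{align*}
Since $k>1$, the sum over $i$ of the $L^{2k}$ norms is $\ll(\lambda\varphi(q)/q)^{k/2}$. This proves the upper bound.

For the lower bound, \eqref{eq:Strivial} allows us to replace $J$ by $J'=[\LL-\lambda+w,\LL+2]$. Take $\Lambda=\lambda$. Lemma~\ref{lem:first} applies to the dual sum \eqref{eq:Ldual} for $\one_{J'}$. For a prime $p\mid q$, the proportion of characters with $p\nmid q^*$ is at most $1/(p-1)$. So the mean over $\chi$ of $\sum_{p\mid q,\,p\nmid q^*}1/p$ is at most $1$, and the product in that lemma is $\gg1$ for at least half of the characters. Also
\[ \E|\Psi_\chi|^{2k/(2k-1)}\ll\E W_\chi(k)\ll\Pi^{k^2}. \]
For those characters, H\"older's inequality gives $\E|L_\chi[\one_{J'}]|^{2k}\gg\Pi^{k^2}$, as required.
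\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

The case $k=1$ is \eqref{eq:second}, so let $1<k\leq2$. By \eqref{eq:second}, $\|\zeta(s,\alpha)\|_{2k}\gg\alpha^{-1/2}+\LL^{1/2}$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\|\zeta^*(s,\alpha)\|_{2k}+\LL^{1/2}\asymp\max_{r\geq1}\big(\gamma_k(r)\lambda_r^{k^2}\big)^{1/2k}+\LL^{1/2}.
\end{equation}
If $r>\LL^2$ or $\lambda_r<\LL^{1/2}$, then $\gamma_k(r)\lambda_r^{k^2}\ll\LL^k$, by \eqref{eq:gamma}. If this covers every $r$, then Theorem~\ref{thm:fourth} gives $\|\zeta^*\|_4\ll\LL^{1/2}$, and \eqref{eq:goal} follows.

Otherwise $\alpha$ is major, with $q\leq\LL^2$ and $\lambda\geq\LL^{1/2}$. The indices not yet covered are multiples of $q$, with $\lambda_r\leq\lambda$ and $\gamma_k(r)\ll\gamma_k(q)$. So we may replace the maximum by its term $r=q$. Put $J=[y_0+w,\LL-w]$. By \eqref{eq:blocks}, Lemma~\ref{lem:block} and Proposition~\ref{prop:fourth}(ii),
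\[ \|\zeta^*(s,\alpha)-F_J(t;\alpha)\|_4\ll\LL^{1/2}. \]
We have $\partial F_y/\partial\alpha=e^{-y}(F_y^{(1)}-sF_y^{(2)})$, where these two blocks are formed with $e^{-u}\rho'(u)$ and $e^{-u}\rho(u)$ in place of $\rho(u)$. Lemma~\ref{lem:block} thus gives, for every major $\alpha$,
\begin{equation}\label{eq:move}
\|F_J(t;\alpha)-F_J(t;a/q)\|_4\ll|\delta|\LL^{1/4}\int_JTe^{-y}dy\ll\LL^{1/4}e^{-w}.
\end{equation}
Now \eqref{eq:goal} follows from Propositions~\ref{prop:compare} and~\ref{prop:S}(ii).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $\Lambda=\LL$, and
\[ Z_\chi=\frac{q^s}{\varphi(q)}\ov\chi(a)L(s,\chi),\qquad\text{so that}\quad\zeta(s,\alpha)=\sum_\chi Z_\chi. \]

\subsection{The Range \texorpdfstring{$1\leq k\leq2$}{1<=k<=2}}
For $k=1$, both parts follow from \eqref{eq:second}, since $S_1(T;q)$ is the mean of $M_1(T;b/q)$ over $b$. For $1<k\leq2$, we combine \eqref{eq:edges}, \eqref{eq:SvsS} and Proposition~\ref{prop:compare} to get
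\[ (M_k(T;\alpha)/T)^{1/2k}=(S_k(T;q)/T)^{1/2k}+O(\LL^{1/2}+\alpha^{-1/2}). \]
In the range \eqref{eq:range} we have $\gamma_k(q)\LL^{k^2-k}\to\infty$. So Proposition~\ref{prop:S}(ii), with $\lambda=\LL$, proves (ii). Part (i) is contained in Theorem~\ref{thm:large}.

\subsection{The Range \texorpdfstring{$0<k<1$}{0<k<1}}
Here an error of size $\LL^{1/2}$ is too large. We split each $Z_\chi$ according to whether its partial Euler product exceeds a threshold $\LL^v$. The small parts cancel in mean square, and two large parts rarely occur together.

Write $q=\LL^\theta$ and put
\[ v=\max\big(\sqrt\theta,\ k/2+k^2/16\big). \]
Then $q\leq\LL^{v^2}$ and $k-v\gg1$. Let $\eta>0$ be small in terms of $k$ and $\epsilon$, let $H=\sqrt{20/\eta}$, and take $B>H+4$. We write $f\lessapprox g$ for $f\ll\LL^{O(\eta)}g$, with an absolute constant in the exponent.

The function $\MM_\chi(z)=\NN_\chi(z)\ov{\NN_\chi(\bar z)}$ is a polynomial in $z$, and $\MM_\chi(0)=1$. Define
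\[ I_\chi(\beta)=\frac1{2\pi i}\int_{\beta-iH}^{\beta+iH}\MM_\chi(z)\LL^{-2vz+\eta z^2}\frac{dz}z. \]
With $\beta_+=(v-k/2)/k\in[k/16,\frac12)$, put
\[ Z_\chi^+=Z_\chi I_\chi(\beta_+),\qquad Z_\chi^-=Z_\chi-Z_\chi^+. \]
Let $-\frac12\leq\beta<0$, and apply the residue theorem to the rectangle with vertical sides at $\beta$ and $\beta_+$. On the horizontal sides, $|\LL^{-2vz+\eta z^2}|\leq\LL^{-18}$, and Lemmas~\ref{lem:pointwise} and~\ref{lem:means} give $\|L(s,\chi)\MM_\chi(z)\|_2\ll\LL^2$. Hence
\begin{equation}\label{eq:minus}
\|Z_\chi^-+Z_\chi I_\chi(\beta)\|_2\ll\LL^{-10}q^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:split}
We have
\begin{align}
\sum_\chi\E|Z_\chi^-|^{2k}&\lessapprox q^{1-k}\LL^{2kv-v^2},\label{eq:a}\\
\sum_{\chi\neq\nu}\E|Z_\chi^+Z_\nu^+|^k&\lessapprox q^{1-k}\LL^{2kv-v^2},\label{eq:b}\\
\E\Big|\sum_\chi Z_\chi^-\Big|^2&\lessapprox\LL^{2v-v^2}.\label{eq:c}
\end{align}
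\end{lemma}

\begin{proof}
Note that $|Z_\chi|\lessapprox q^{-1/2}|L(s,\chi)|$. For \eqref{eq:a}, use \eqref{eq:minus} with $\beta=(v-k)/(2k)$. Lemma~\ref{lem:pointwise}, applied at each point of the contour, gives
\[ |I_\chi(\beta)|^{2k}\lessapprox\LL^{2v(k-v)}W_\chi(v-1)^kW_\chi(v)^{1-k}. \]
By \eqref{eq:mean1}, both $|L(s,\chi)|^2W_\chi(v-1)$ and $W_\chi(v)$ have mean $O(\LL^{v^2})$. H\"older's inequality now gives \eqref{eq:a}.

In the same way,
\[ |I_\chi(\beta_+)|^k\lessapprox\LL^{kv-2v^2}W_\chi(v-1)^{k/2}W_\chi(v)^{1-k/2}. \]
Therefore $|Z_\chi^+Z_\nu^+|^k$ is $\lessapprox q^{-k}\LL^{2kv-4v^2}$ times
\begin{multline*}
\big(|L(s,\chi)|^2W_\chi(v-1)W_\nu(v)\big)^{k/2}\big(|L(s,\nu)|^2W_\nu(v-1)W_\chi(v)\big)^{k/2}\\
\times\big(W_\chi(v)W_\nu(v)\big)^{1-k}.
\end{multline*}
By \eqref{eq:mean2}, each bracket has mean $\lessapprox\LL^{2v^2}$. So the left side of \eqref{eq:b} is $\lessapprox q^{2-k}\LL^{2kv-2v^2}$, which suffices because $q\leq\LL^{v^2}$.

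For \eqref{eq:c}, use \eqref{eq:minus} with $\beta=(v-1)/2$. On that line $|\LL^{-2vz}|^2=\LL^{2v-2v^2}$. Apply Minkowski's inequality and \eqref{eq:AFE}, taking conjugates in the dual part and using $\ov{\MM_\chi(z)}=\MM_\chi(\bar z)$. It then suffices to show that
\[ \E\Big|\sum_\chi b_\chi D_\chi\MM_\chi(z)\Big|^2\lessapprox q\LL^{v^2} \]
for $\Re z=\beta$, $|\Im z|\leq H$, constants $|b_\chi|=1$, and polynomials $D_\chi$ of type $(\LL,\LL)$ and length at most $T^{9/10}$. Since $|\MM_\chi(z)|^2\ll W_\chi(v-1)$, each diagonal term is $O(\LL^{v^2})$. For $\chi\neq\nu$, apply \eqref{eq:mean3} with $z_1=z_4=z$ and $z_2=z_3=\bar z$. As $2\Re(z+z^2)\leq(v^2-1)/2<0$, each such term is $\lessapprox1$. There are at most $q^2\leq q\LL^{v^2}$ of them.
\end{proof}

Put $S=S_k(T;q)/T$. By Proposition~\ref{prop:S}(i), $q^{1-k}\LL^{k^2}\lessapprox S$. Since $2kv-v^2=k^2-(k-v)^2$, the sums \eqref{eq:a} and \eqref{eq:b} are $o(S)$ when $\eta$ is small. By \eqref{eq:c}, $\E|\sum_\chi Z_\chi^-|^{2k}\lessapprox\LL^{k(2v-v^2)}$, and this is also $o(S)$. Indeed, if $v=\sqrt\theta$ this power equals $q^{1-k}\LL^{k^2-(k-v)^2}$, and otherwise $2v-v^2\leq k-k^2/8$.

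For each $t$, arrange the numbers $|Z_\chi^+|$ as $u_1\geq u_2\geq\cdots$. Since $u_i^2\leq u_1u_i$ and $k<1$, both $\sum_{i\geq2}u_i^{2k}$ and $(\sum_{i\geq2}u_i)^{2k}$ are at most $\sum_{i\neq j}(u_iu_j)^k$. So both have mean $o(S)$. On any measure space, $\int|g|^{2k}=o(\int|f|^{2k})$ implies $\int|f+g|^{2k}\sim\int|f|^{2k}$. Hence
\[ S\sim\sum_\chi\E|Z_\chi^+|^{2k}\sim\E u_1^{2k}\sim\E\Big|\sum_\chi Z_\chi^+\Big|^{2k}\sim\E|\zeta(s,\alpha)|^{2k}. \]
Together with Proposition~\ref{prop:S}(i), this proves both parts of the theorem for $k<1$.

\subsection{The Lower Bound for \texorpdfstring{$k>2$}{k>2}}
Put $\Psi=\sum_\chi\chi(a)\Psi_\chi$, and let $\eta$ be small in terms of $k$ and $\epsilon$. By Lemma~\ref{lem:first}, $\E L(s,\chi)\Psi_\chi=\mathfrak m+o(1)$. For $\nu\neq\chi$, the same lemma lets us replace $L(s,\nu)$ by the polynomial $D_\nu$ of \eqref{eq:AFE}. Then \eqref{eq:mean3} gives $\E L(s,\nu)\Psi_\chi\ll\LL^{k^2-k+\eta}$. Since $q\leq\LL^{k-\epsilon}$,
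\[ |\E q^{-it}\zeta(s,\alpha)\Psi|=\sqrt q\,\big|\mathfrak m+O(q\LL^{k^2-k+\eta})\big|\gg\sqrt q\,\Pi^{k^2}. \]
Let $\kappa=2k/(2k-1)$, so that $1<\kappa<4/3$. We have
\[ |\Psi|^\kappa\leq\sum_\chi|\Psi_\chi|^\kappa+\sum_\chi|\Psi_\chi|^{2-\kappa}\Big(\sum_{\nu\neq\chi}|\Psi_\chi\Psi_\nu|\Big)^{\kappa-1}. \]
By Lemma~\ref{lem:pointwise}, $|\Psi_\chi|^\kappa\ll W_\chi(k)$ and $|\Psi_\chi|\ll W_\chi(k-\frac12)$. So H\"older's inequality and Lemma~\ref{lem:means} give
\[ \E|\Psi|^\kappa\ll\varphi(q)\Pi^{k^2}+q^\kappa\LL^{k^2-k/2+\eta}\ll\varphi(q)\Pi^{k^2}, \]
because $q^{\kappa-1}\leq\LL^{k/3}$. A last application of H\"older's inequality yields
\[ \E|\zeta(s,\alpha)|^{2k}\gg\frac{q^k}{\varphi(q)^{2k-1}}\Pi^{k^2}\asymp\gamma_k(q)\LL^{k^2}. \]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:constant}}
By \eqref{eq:KS}, $S_k(T;q)\sim c_k\gamma_k(q)T\LL^{k^2}$. For $k\leq2$, Theorem~\ref{thm:main}(ii) finishes the proof. For $k>2$ we bound the mixed terms on GRH, as in \cite{Sah,Hag1}. Comparison with the largest $|Z_\chi|$ gives
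\[ \Big||\zeta(s,\alpha)|^{2k}-\sum_\chi|Z_\chi|^{2k}\Big|\ll_{q,k}\sum_{\chi\neq\nu}|L(s,\chi)|^{2k-1}|L(s,\nu)|. \]
On GRH, \cite[Theorem 1.1]{MTB} gives $\E|L(s,\chi)|^{2k_1}|L(s,\nu)|^{2k_2}\ll\LL^{k_1^2+k_2^2+\eta}$ for fixed $\chi\neq\nu$ and fixed $k_1,k_2,\eta>0$. The mean of the right side above is therefore $\ll\LL^{k^2-k+1/2+\eta}=o(\LL^{k^2})$.

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

To prove uniformity, we may let $T\to\infty$ along a sequence, with $\alpha$ depending on $T$, and pass to subsequences freely.

For any shift, $h(\kappa)=\log(M_\kappa/T)/\log\LL$ is a convex function of $\kappa$ with $h(0)=0$. Suppose that $v\geq k$ and that, for each fixed $\kappa$ slightly larger than $v$,
\begin{equation}\label{eq:tangent}
h(\kappa)=(2v-v^2)\kappa+O((\kappa-v)^2)+o(1).
\end{equation}
Then $h(k)=(2v-v^2)k+o(1)$. Indeed, the chord from $0$ to $v+\eta$ gives the upper bound, the line through the points of the graph at $v+\eta$ and $v+2\eta$ gives the lower bound, and $\eta$ may be taken arbitrarily small.

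Suppose first that $\alpha$ is not major, or is major with $q\geq\LL^{1-o(1)}$. Then every index $r$ has $r\geq\LL^{1-o(1)}$ or $\lambda_r<w/2$. So the minimum in the theorem is $\LL^{k+o(1)}$. Theorem~\ref{thm:large} gives \eqref{eq:tangent} with $v=1$, which settles this case.

We may now assume that $\alpha$ is major, with $q=\LL^{\theta+o(1)}$ and $\theta<1$. We claim that
\begin{equation}\label{eq:rational}
M_k(T;a/q)=T\LL^{E_k(\theta)+o(1)}.
\end{equation}
If $\theta<k^2$, this is Theorem~\ref{thm:main}. Otherwise put $v=\sqrt\theta$. For $v<\kappa<1$, that theorem gives $h(\kappa)=\kappa^2+(1-\kappa)\theta+o(1)$ for the shift $a/q$. This is \eqref{eq:tangent}, so \eqref{eq:rational} holds again.

The function $E_k$ is nondecreasing, so the minimum in the theorem has the order of its term with index $q$, namely $y_0^k+\LL^{E_k(\theta)+o(1)}$. We apply \eqref{eq:move} to the blocks with $y_0+w\leq y\leq\LL-w$, and \eqref{eq:MV} to the rest. This gives
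\[ \E|\zeta(s,\alpha)-\zeta(s,a/q)|^2\ll y_0+w. \]
With \eqref{eq:rational}, this proves the upper bound. It also proves the lower bound when $y_0^k=o(M_k(T;a/q)/T)$. It remains to show that $M_k(T;\alpha)\geq Ty_0^k\LL^{-o(1)}$ when $y_0\geq\LL^{k/2}$.

Put $\sigma=\frac12+w/y_0$ and $\mathcal I=[4T/3,5T/3]$. For $t\in\mathcal I$, the function
\[ z\longmapsto\Big|\zeta(z,\alpha)\,\frac{z-1}{z+1}\,e^{(z-it)^2}\Big|^{2k} \]
is bounded and subharmonic in the strip $\frac12\leq\Re z\leq2$. Bound its value at $\sigma+it$ by its Poisson integral, and integrate over $t$. We obtain
\begin{equation}\label{eq:subharmonic}
\int_{\mathcal I}|\zeta(\sigma+it,\alpha)|^{2k}dt\ll M_k(T;\alpha)+T.
\end{equation}
Let $F=\sum_x(\one_{[w,y_0-w]}*\rho)(\log x)\,x^{-\sigma-it}$. By \eqref{eq:approx} and \eqref{eq:MV}, the mean of $|\zeta(\sigma+it,\alpha)-F|^2$ over $\mathcal I$ is $O(w)$, and the mean of $|F|^2$ is $\gg y_0/w$. The mean of $|F|^4$ is $O(y_0^2)$, by Proposition~\ref{prop:fourth}(ii) with $f(y)=e^{-wy/y_0}$ and with $e^{-wu/y_0}\rho(u)$ in place of $\rho(u)$. By H\"older's inequality, the mean of $|F|^{2k}$ is $\gg y_0^k/w^2$. The same then holds for $|\zeta(\sigma+it,\alpha)|^{2k}$, and \eqref{eq:subharmonic} completes the proof of Theorem~\ref{thm:small}.

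Finally, we deduce Corollary~\ref{cor:optimal}. If $k<1$, then $M_k(T;a/q)\leq T\LL^{E_k(\theta)+o(1)}$, while Proposition~\ref{prop:S}(i) gives $S_k(T;q)=T\LL^{k^2+(1-k)\theta+o(1)}$. The second exponent is the larger when $\theta>k^2$. If $k>1$ and $\theta>k$, then \eqref{eq:SvsS} and Proposition~\ref{prop:S}(ii) give $S_k(T;q)=o(T\LL^k)$, while $M_k(T;a/q)\gg T\LL^k$ by \eqref{eq:second}.

\end{document}
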